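\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\def\cH{{\mathcal H}}\def\cD{{\mathcal D}}\def\cO{{\mathcal O}}
\def\cN{{\mathcal N}}\def\cQ{{\mathcal Q}}\def\fh{{\mathfrak h}}
\def\bE{{\mathbf E}}\def\bH{{\mathbf H}}\def\bP{{\mathbf P}}
\def\uR{\underline{R}}\def\ddb{i\partial\bar\partial}
\def\eps{\epsilon}\def\vp{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On the remainder in the lower bound of the Calabi energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
In \cite{C3}, X. X. Chen bounded the Calabi energy from below by the Futaki invariant of the extremal vector field and, more generally, by the slopes of destabilizing geodesic rays. The best constant in such a bound is now known. In this paper we add a remainder to the best constant, in every K\"ahler class and for every metric in the class. There are two parts.
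\begin{enumerate}
\item If the class has no extremal metric, the Calabi energy exceeds its infimum by at least a negative exponential of the geodesic distance. The exponential rate cannot be improved in general.
\item If the class has an extremal metric, we determine the excess up to a constant factor. In particular, it controls the square of the Calabi distance to the set of extremal metrics.
\end{enumerate}
We assume no symmetry of the metrics, and no bound on their curvature, diameter or Sobolev constant.

\subsection{The infimum of the Calabi energy}
Let $(M,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\cH$ be the space of smooth K\"ahler potentials. For $\omega=\omega_\vp=\omega_0+\ddb\vp$, let $\mu_\omega$ be the volume form normalized to have mass one, $R_\omega$ the scalar curvature and $\uR$ its average. Put
\[
Ca(\omega)=\int_M(R_\omega-\uR)^2\,d\mu_\omega,\qquad
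\kappa^2=\inf_{\cH}Ca\quad(\kappa\ge0).
\]
Theorems 1.5 and 1.6 of \cite{C3} bound $\kappa$ from below, and show that an extremal metric realizes the infimum. Donaldson \cite{Do} proved the corresponding bound by test configurations. By the work of Xia \cite{Xi}, Hisamoto \cite{Hi} and Li--Wang \cite{LW}, $\kappa$ equals the largest asymptotic rate of decrease of the K energy along unit speed geodesic rays of finite energy. Hisamoto also proved that Donaldson's bound is sharp, and K. Zhang \cite{Zh} treated the other $L^q$ norms. These results identify the constant in the inequality $Ca\ge\kappa^2$. Our subject is the difference of its two sides.

\subsection{On classes without an extremal metric}
Let $d$ be the geodesic distance of Mabuchi's metric on $\cH$.

\begin{theo}\label{thA}
Suppose that $[\omega_0]$ contains no extremal metric. There is a constant $C$ such that
\begin{equation}\label{eqA}
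Ca(\omega_\vp)\ \ge\ \kappa^2+e^{-C(1+d(0,\vp))}\qquad\text{for all }\vp\in\cH .
\end{equation}
More precisely, there are $m_1>0$ and $C$ such that, for all $\omega\in[\omega_0]$ and $K\ge1$,
\begin{equation}\label{eqA2}
\mu_\omega\{\omega^n>e^K\omega_0^n\}\le m_1\quad\Longrightarrow\quad Ca(\omega)\ge\kappa^2+e^{-CK}.
\end{equation}
\end{theo}

The theorem covers both the semistable case $\kappa=0$ and the unstable case $\kappa>0$. Example \ref{exA} shows that the remainder in (\ref{eqA}) cannot be replaced by any function of the distance which decays subexponentially.

\subsection{On classes with an extremal metric}
For two metrics in the class, set
\[
\delta(\omega,\omega')^2=\int_M\big(\sqrt{d\mu_\omega}-\sqrt{d\mu_{\omega'}}\big)^2 .
\]
Calabi's Riemannian metric identifies the K\"ahler class with a part of a sphere in $L^2$, and $\delta$ is the chordal distance on this sphere (cf.\ \cite{CR}). Let $\cO$ be the set of extremal metrics in the class. If it is nonempty, it is one orbit of $\mathrm{Aut}_0(M)$ \cite{BB}.

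\begin{theo}\label{thB}
Suppose that $\cO\neq\emptyset$, and put
\[
\mathcal R(\omega)=\inf_{\omega'\in\cO}\Big(\delta(\omega,\omega')^2+\int_M(R_\omega-R_{\omega'})^2\,d\mu_\omega\Big).
\]
There is a constant $C$ such that every K\"ahler metric $\omega$ in the class satisfies
\[
\kappa^2+C^{-1}\mathcal R(\omega)\ \le\ Ca(\omega)\ \le\ \kappa^2+C\,\mathcal R(\omega).
\]
\end{theo}

The infinitesimal form of this statement is Calabi's computation of the second variation \cite{Cal}. The global statement has to allow for the fact that, when $n\ge3$, a metric of almost minimal energy can be arbitrarily far from $\cO$ in geodesic distance (Example \ref{exB}). This is why $\delta$ appears here in place of $d$.

The two theorems give a dichotomy for minimizing sequences.

\begin{cor}\label{corC}
Let $\omega_j\in[\omega_0]$ and $\eps_j=Ca(\omega_j)-\kappa^2\to0$.
\begin{enumerate}
\item If the class contains an extremal metric $\omega'$, there are automorphisms $g_j$ with $\|g_j^*\omega_j^k-\omega'^k\|_{L^1}\le C\sqrt{\eps_j}$ for $1\le k\le n$.
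\item Otherwise, for large $j$ there are sets $E_j$ with $\mu_{\omega_j}(E_j)\ge m_1$ and $\mu_{\omega_0}(E_j)\le\eps_j^{1/C}$.
\end{enumerate}
\end{cor}

\subsection{On the methods}
The closest earlier work is the preprint of Li--Wang \cite{LW}, from which we use two results (Theorem \ref{thLW} below). We also borrow their device of propagating an estimate through a connected sublevel set, which they applied to Sobolev constants on surfaces. Section 3 rests on the auxiliary Monge--Amp\`ere equation of Chen--Cheng \cite{CC}, in a level set form like that of Guo--Phong--Tong \cite{GPT}. The use of the spectral gap of $\bar\partial$ on vector fields goes back to Phong--Sturm \cite{PS}. The proof of Theorem \ref{thB} follows the general scheme of Bianchi--Egnell \cite{BE}.

\medskip
\noindent{\bf Organization:} Section 2 collects known results. Section 3 contains the a priori estimates. Theorem \ref{thA} is proved in Section 4 and Theorem \ref{thB} in Section 5. Each of these two sections ends with an example.

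\section{Brief outline of known results}
\subsection{Notation}
We write $D(\omega)=D(\vp)=Ca(\omega)-\kappa^2$ and $\mu=\mu_\vp=e^F\mu_0$. Objects without a subscript belong to $\omega$, and those with subscript $0$ to $\omega_0$. The norm $\|\cdot\|_p$ refers to $\mu_0$, and $\|\cdot\|_{p,\mu}$ to $\mu$. Constants $C$ depend on $(M,\omega_0)$ and may change from line to line. With $\Delta=\tr_\omega\ddb$ and $|\nabla f|^2=g^{\alpha\bar\beta}f_\alpha f_{\bar\beta}$, we have
\begin{equation}\label{eqF}
\Delta F=\tr_\omega\Ric_0-R .
\end{equation}
By Tian \cite{Ti}, there is $0<\alpha\le1$ such that
\begin{equation}\label{eqT}
\int e^{\alpha(\sup u-u)}d\mu_0\le C\qquad(u\in\cH).
\end{equation}
The variation of $R$ in the direction $\psi$ is $-P\psi$, where $P\psi=\Delta^2\psi+\langle\Ric,\ddb\psi\rangle$. With $\cD=\bar\partial\nabla^{1,0}$, the Lichnerowicz operator on complex functions is
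\begin{equation}\label{eqL}
L=\cD^*\cD=P+g^{\alpha\bar\beta}R_\alpha\partial_{\bar\beta}.
\end{equation}
Elements of $\ker\cD$ are called holomorphy potentials. Their gradients form a finite dimensional space $\fh$ which does not depend on $\omega$, and we fix a norm on it. For $Y\in\fh$, let $\theta_Y$ be the potential with $\int\theta_Yd\mu=0$. By Futaki and Futaki--Mabuchi \cite{FM}, the complex polynomial
\[
\cQ(Y)=2\int\theta_Y(R-\uR)\,d\mu-\int\theta_Y^2\,d\mu
\]
does not depend on $\omega$.

\subsection{Geodesics and the K energy}
On bounded $\omega_0$-plurisubharmonic functions, the K energy is $\bE=\bH+\bP$, where $\bH=\int F\,d\mu$ is the entropy and $\bE(0)=0$. Let $I$ be the Monge--Amp\`ere energy, with $dI(\psi)=\int\psi\,d\mu$. Both $\bP(u)-\bP(v)$ and $I(u)-I(v)$ are integrals of $u-v$ against fixed linear combinations of the measures $\omega_u^k\wedge\omega_v^{n-k}$ and $\Ric_0\wedge\omega_u^k\wedge\omega_v^{n-1-k}$. By Darvas \cite{Da1},
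\begin{equation}\label{eqD}
C^{-1}d(u,v)^2\le\int(u-v)^2(d\mu_u+d\mu_v)\le C\,d(u,v)^2 .
\end{equation}
A standard consequence is
\begin{equation}\label{eqP}
|\sup u|+|\bP(u)|\le C(1+d(0,u)).
\end{equation}

Let $u_t$, $0\le t\le1$, be the weak geodesic from $u_0\in\cH$ to a potential $u_1$ with bounded Laplacian. It increases with its end points, and $\inf(u_1-u_0)\le\dot u_t\le\sup(u_1-u_0)$. It is $C^1$ up to the boundary when $u_1\in\cH$ \cite{C1}. Moreover (see \cite{Da1,BDL2}),
\begin{gather}
d(u_0,u_1)^2=\int\dot u_0^2\,d\mu_{u_0},\qquad I(u_1)-I(u_0)=\int\dot u_0\,d\mu_{u_0},\label{eqV}\\
\bE(u_1)-\bE(u_0)\ge-\int\dot u_0(R_{u_0}-\uR)\,d\mu_{u_0}\ge-\sqrt{Ca(u_0)}\,d(u_0,u_1).\label{eqC}
\end{gather}
For smooth end points, (\ref{eqC}) is due to Chen \cite[Theorem 1.2]{C3}.

\begin{theo}[Li--Wang {\cite[Theorems 1.1, 2.1, Proposition 2.3]{LW}}]\label{thLW}\
\begin{enumerate}
\item For every $c$, the set $\{\vp\in\cH:Ca(\vp)<c\}$ is empty or path connected in the $C^\infty$ topology.
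\item For $u\in\cH$ and $\tau>0$ there is a $C^4$ K\"ahler potential $\psi=J_\tau u$ such that $\tau(R_\psi-\uR)$ is the final velocity of the geodesic from $u$ to $\psi$. It satisfies $d(u,\psi)=\tau\sqrt{Ca(\psi)}$ and, for all $v\in\cH$,
\begin{equation}\label{eqJ}
\bE(\psi)+\frac{d(\psi,u)^2+d(\psi,v)^2}{2\tau}\le\bE(v)+\frac{d(u,v)^2}{2\tau}.
\end{equation}
\end{enumerate}
\end{theo}
Every bounded potential $v$ of finite entropy is a $d$-limit of elements of $\cH$ with convergent K energy \cite{BDL1}, so (\ref{eqJ}) holds for such $v$ too.

The next lemma is Chen's argument for the lower bound, with the square completed.

\begin{lem}\label{lemPy}
Let $u_j$ be $C^4$ K\"ahler potentials and $T_j\to\infty$, with $d(0,u_j)\le\kappa T_j+O(1)$ and $\bE(u_j)\le-\kappa^2T_j$. Given $\vp\in\cH$, let $v_j$ be the initial velocity of the geodesic joining $\vp$ to $u_j$ in time $T_j$. Then any weak $L^2$ limit point $v$ of $v_j$ satisfies
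\[
\|R-\uR-v\|_{2,\mu}^2\le D(\vp).
\]
Moreover, there is a constant $C$ such that
\begin{equation}\label{eqUp}
\|(R-C)_+\|_{2,\mu}^2\le D(\vp)\qquad\text{for all }\vp\in\cH.
\end{equation}
\end{lem}
\begin{proof}
By (\ref{eqV}) and (\ref{eqC}), $\|v_j\|_{2,\mu}\le\kappa+o(1)$ and $\int v_j(R-\uR)d\mu\ge\kappa^2-o(1)$. Expanding the square gives the first claim. The second is trivial if $\kappa=0$. Otherwise take $u_j=J_j0$ and $T_j=d(0,u_j)/\kappa\ge j$. Then (\ref{eqJ}) gives $\bE(u_j)\le-d(0,u_j)^2/j\le-\kappa^2T_j$. By (\ref{eqP}), $v_j\le\sup(u_j-\vp)/T_j\le C\kappa+o(1)$. Thus $v\le C\kappa$, with $C$ independent of $\vp$.
\end{proof}

\section{On the concentration of volume}
\subsection{A level set estimate}
Fix $A\ge1$ with $\Ric_0\ge-(A-1)\omega_0$, and put
\[
W=\log(1+e^F)+A(\sup\vp-\vp),\qquad m(s)=\mu\{W>s\}.
\]
The function $\log(1+e^t)$ is convex with slope in $[0,1]$, so (\ref{eqF}) gives
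\[
\Delta W\ge\tr_\omega\omega_0-R_+-An.
\]
By (\ref{eqT}) and Jensen's inequality, $\int W d\mu\le C(1+\bH)$. Hence
\begin{equation}\label{eqm}
m(s)\le C(1+\bH(\vp))/s .
\end{equation}

\begin{lem}\label{lemTail}
For $\vp\in\cH$, $s,r>0$ and $N\ge1$,
\[
m(s+r)\le Ce^{s-Nr}+CN\,m(s)^{1/n}\int_{\{W>s\}}(1+R_+)\,d\mu .
\]
\end{lem}
\begin{proof}
We may assume that $E=\{W>s+r\}$ is nonempty. Let $0\le\chi\le1$ be smooth with support in $E$. By Yau's theorem there is $\psi\in\cH$ with $\sup\psi=0$ and $\mu_\psi=\chi\mu/(2m(s))+c\mu_0$, where $c\ge1/2$ is a constant. Let $\lambda=\alpha/(2N)$. The arithmetic-geometric mean inequality gives
\[
\Delta(W+\lambda\psi)\ge\lambda(2m(s))^{-1/n}\chi-R_+-An .
\]
The integral of the left side over $\Omega=\{W+\lambda\psi>s\}\subset\{W>s\}$ is nonpositive. So $\int_\Omega\chi\,d\mu$ is bounded by the second term in the lemma. On $E\setminus\Omega$ we have $-\lambda\psi\ge W-s>r$ and $F\le s-\lambda\psi$. Therefore, by (\ref{eqT}),
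\[
\mu(E\setminus\Omega)\le\int e^{s-\lambda\psi}\,e^{N(-\lambda\psi-r)}d\mu_0\le Ce^{s-Nr}.
\]
Add the two estimates and let $\chi$ increase to the indicator function of $E$.
\end{proof}

\begin{cor}\label{corDG}
For every $B$ there are $m_0>0$ and $K_0\ge1$ with the following property. If $K\ge K_0$, $m(K)\le m_0$, and
\[
\int_{\{W>s\}}(1+R_+)\,d\mu\le B\,m(s)^{1-\frac1{2n}}\qquad(K\le s\le2K),
\]
then $W\le2K$.
\end{cor}
\begin{proof}
Let $a_k=m((2-2^{-k})K)$. Taking $N=6\cdot4^k$ in the lemma, we get
\[
a_{k+1}\le Ce^{-2^kK}+CB\,4^ka_k^{1+\frac1{2n}} .
\]
Choose $m_0$ small and then $K_0$ large. Induction gives $a_k\le m_04^{-2nk}$, so $m(2K)=0$.
\end{proof}

\subsection{Estimates which are exponential in the entropy}
From here to the end of Section 4, $K\ge1$ is a parameter and $\Lambda$ denotes any quantity of the form $e^{CK}$. For fixed $K$, the next result is the estimate of Chen--Cheng \cite{CC}, extended to integral bounds on $R$ by Lu--Seyyedali \cite{LS}. We need the dependence on $K$, so we go through the argument.

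\begin{prop}\label{propCC}
Let $p=8n^2$ and $q=np(p+1)$. If $\|R\|_{q,\mu}\le B$ and $\bH(\vp)\le K$, then
\begin{equation}\label{eqG}
\tr_0\omega+\tr_\omega\omega_0+|\nabla F|\le\Lambda,
\end{equation}
where the constants depend also on $B$.
\end{prop}
\begin{proof}
Normalize $\sup\vp=0$. By H\"older's inequality, (\ref{eqm}) and Corollary \ref{corDG}, $W\le CK$. Thus $e^F+e^{-\vp}\le\Lambda$. Recall the Aubin--Yau inequality
\begin{equation}\label{eqAY}
\Delta\log\tr_0\omega\ge\frac{\Delta_0F}{\tr_0\omega}-C\tr_\omega\omega_0 .
\end{equation}
Put $G=pF+b\vp$ and $w=e^{-G-F}\tr_0\omega$, with $b$ a large constant. By (\ref{eqF}) and (\ref{eqAY}),
\[
\Delta\log w\ge\frac{\Delta_0G}{p\tr_0\omega}+\tr_\omega\omega_0-C_1(1+|R|).
\]
Integrate against $w^pd\mu$. The left side gives $-p\int w^p|\nabla\log w|^2d\mu$. After an integration by parts, the first term on the right gives
\[
\frac1p\int w^{p-1}e^{-G}\Delta_0G\,d\mu_0\ge-\frac p4\int w^{p-1}e^{-G}|\nabla\log w|_0^2\,d\mu_0\ge-\frac p4\int w^p|\nabla\log w|^2d\mu .
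\]
Hence $\int w^p(\tr_\omega\omega_0-C_1(1+|R|))d\mu\le0$. It follows that $\int w^pd\mu$ is at most the integral of $C(1+|R|)w^p$ over the set $\{\tr_\omega\omega_0\le1+C_1(1+|R|)\}$. Since $w\le\Lambda(\tr_\omega\omega_0)^{np+n-1}$, our choice of $q$ gives $\int w^pd\mu\le\Lambda$. As $e^F\le\Lambda$ and $\tr_0\omega\ge e^{F/n}$, we obtain $\|\tr_0\omega\|_p+\|e^{-F}\|_p\le\Lambda$. Using $\tr_\omega\omega_0\le e^{-F}(\tr_0\omega)^{n-1}$ and H\"older's inequality, we conclude that
\[
\Theta=1+|R|+e^{-F}+\tr_0\omega+\tr_\omega\omega_0\quad\text{satisfies}\quad\|\Theta\|_{8n}\le\Lambda .
\]

Next, $|\Delta F|\le C\Theta$. The Bochner formula and $\Ric=\Ric_0-\ddb F$ give
\begin{align*}
e^{-F/2}\Delta(e^{F/2}|\nabla F|^2)={}&2\re\langle\nabla\Delta F,\nabla F\rangle+|F_{\alpha\bar\beta}|^2+|F_{,\alpha\beta}+\tfrac12F_\alpha F_\beta|^2\\
&+\Ric_0(\nabla F,\overline{\nabla F})+\tfrac12|\nabla F|^2\Delta F .
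\end{align*}
By (\ref{eqAY}), $\Delta\tr_0\omega\ge-(|F_{\alpha\bar\beta}|+C\Theta)\tr_0\omega$. So $U=1+e^{F/2}|\nabla F|^2+\tr_0\omega$ satisfies
\[
\Delta U\ge2e^{F/2}\re\langle\nabla\Delta F,\nabla F\rangle-C\Theta^2U .
\]
Multiply by $U^{k-1}$, $k\ge2$, and integrate by parts to remove the derivative from $\Delta F$. This gives $\int|\nabla U^{k/2}|^2d\mu\le\Lambda k^2\int\Theta^2U^kd\mu_0$. Since $|\nabla\cdot|_0^2\le\Theta^2e^F|\nabla\cdot|^2$, we get $\int|\nabla U^k|_0\,d\mu_0\le\Lambda k\int\Theta^2U^kd\mu_0$. The Sobolev inequality of $\omega_0$ now yields
\[
\|U^k\|_{\frac{2n}{2n-1}}\le\Lambda k\,\|U^k\|_{\frac{4n}{4n-1}} .
\]
By Moser iteration and interpolation, $\sup U\le\Lambda\|U\|_1$. Also $\|U\|_1\le\Lambda$, because $\int e^{F/2}|\nabla F|^2d\mu_0=2\int e^{F/2}\Delta F\,d\mu_0$. Thus $\tr_0\omega\le\Lambda$, and $e^{F/4}$ is $\Lambda$-Lipschitz for $\omega_0$. If its minimum is $t$, then $e^{F/4}\le2t$ on a ball of radius $t/\Lambda$, and $\|e^{-F}\|_p\le\Lambda$ forces $t^{2n-4p}\le\Lambda$. Hence $e^{-F}\le\Lambda$, and (\ref{eqG}) follows.
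\end{proof}

We keep this even integer $q$. By approximation, the proposition holds for K\"ahler potentials of class $W^{4,q}$. For fixed $B$ and $K$, these potentials are bounded in $W^{4,q}$ modulo constants, by the $C^{2,\gamma}$ estimate for the Monge--Amp\`ere equation \cite{Wa} and linear theory. We use this last bound only qualitatively.

\section{On the exponential remainder}
We first show that a metric with bounded scalar curvature and exponentially small $D$ can be deformed to an extremal metric. We then remove the bound on the scalar curvature.

\subsection{A criterion for existence}
\begin{lem}\label{lemLin}
There is $c_0>0$ such that the following holds for every K\"ahler potential of class $W^{4,q}$ satisfying (\ref{eqG}).
\begin{enumerate}
\item If $h$ is a holomorphy potential with gradient $Y$, then $|Y|+\|h\|_\infty\le\Lambda\|h\|_1$.
\item For $f\in W^{2,2}$ there is a holomorphy potential $h$ with $\|f-h\|_2+\|\Delta(f-h)\|_2\le\Lambda\|\cD f\|_2$.
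\item If $D(\omega)\le c_0$, then $D(\omega)\le\Lambda\|R-\uR-h\|_2^2$ for every holomorphy potential $h$.
\end{enumerate}
\end{lem}
\begin{proof}
The norms defined by $\omega$ and $\omega_0$ agree up to a factor $\Lambda$, and $\mathrm{div}_\omega V=\mathrm{div}_0V+VF$ for $(1,0)$ vector fields $V$.

1. We have $|\Delta h|+|\bar\partial h|\le\Lambda|Y|$. So $|Y|^2\le\Lambda|\int\bar h\,\Delta h\,d\mu|\le\Lambda|Y|\,\|h\|_1$. By Green's formula for $\omega_0$, the oscillation of $h$ is at most $\Lambda|Y|$.

2. Let $V=\nabla^{1,0}f$. The elliptic estimate for $\bar\partial$ on $(M,\omega_0)$ gives a holomorphic field $Y$ with $\|V-Y\|_{W^{1,2}}\le\Lambda\|\cD f\|_2$. The linear map $Y\mapsto[\iota_Y\omega]\in H^{0,1}(M)$ is independent of $\omega$ and has kernel $\fh$. Since $[\iota_Y\omega]=[\iota_{Y-V}\omega]$, the distance from $Y$ to $\fh$ is at most $\Lambda\|\cD f\|_2$. So we may take $Y\in\fh$. Now use the Poincar\'e inequality and $\Delta(f-\theta_Y)=\mathrm{div}_\omega(V-Y)$.

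3. We may take $h=\theta_Y$. With $e=R-\uR-\theta_Y$,
\[
Ca(\omega)-\cQ(Y)=\int e^2d\mu,\qquad d\cQ_Y(Y')=2\int e\,\theta_{Y'}\,d\mu .
\]
Thus $|d\cQ_Y|\le\Lambda\|e\|_2$. The polynomial $\cQ$ is fixed and has degree at most two. If it has no critical point, then $|d\cQ|$ has a positive lower bound, and the claim holds with $c_0=1$. Otherwise it has a single critical value $z$, and $|\cQ-z|\le C|d\cQ|^2$. Hence $|Ca(\omega)-z|\le\Lambda\|e\|_2^2$. If $z=\kappa^2$, we are done. If not, take $c_0=|z-\kappa^2|/2$, so that $D(\omega)\le|Ca(\omega)-z|$.
\end{proof}

\begin{prop}\label{propEx}
For every $B$ there is $C_*$ with the following property. If some K\"ahler potential of class $W^{4,q}$ satisfies $\|R\|_{q,\mu}\le B$, $F\le K$ and $D\le e^{-C_*K}$, then the class contains an extremal metric.
\end{prop}
\begin{proof}
Write $r=R-\uR$. Call the given metric $\omega_1$, define $\eps_1$ by $\eps_1^{5/4}=e^{-C_*K}$, and let $\eps_{k+1}=\eps_k/2$. We construct metrics $\omega_k$ with $D(\omega_k)\le\eps_k^{5/4}$. Given $\omega_k$, put $\eps=\eps_k$, and let $\omega_{k+1}$ minimize
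\[
D(\omega)+\eps\int r^q\,d\mu+\eps^{1/2}\|e^F-e^{F_k}\|_2^2
\]
among K\"ahler potentials of class $W^{4,q}$. A minimizer exists. Indeed, $\bH\le2\log\|e^F\|_2$, so by Proposition \ref{propCC} a minimizing sequence is uniformly positive, and subconverges weakly in $W^{4,q}$ and strongly in $C^3$. The scalar curvatures converge weakly, so the functional is lower semicontinuous.

Comparison with $\omega_k$ shows that $\int r^qd\mu$ increases by at most $\eps_k^{1/4}$ at this step. It therefore stays bounded in terms of $B$. The same comparison gives
\begin{equation}\label{eqStep}
D(\omega_{k+1})\le C\eps_k,\qquad\|e^{F_{k+1}}-e^{F_k}\|_2\le C\eps_k^{1/4}.
\end{equation}
So all these metrics have entropy at most $CK$, and satisfy (\ref{eqG}) with $\Lambda$ independent of $k$ and $C_*$.

Now let $\omega=\omega_{k+1}$, $\beta=\frac12(r^2+\eps r^q)$ and $f=r+\frac q2\eps r^{q-1}$. The Euler--Lagrange equation is
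\begin{equation}\label{eqEL}
\int(fP\psi-\beta\Delta\psi)\,d\mu=\eps^{1/2}\int(e^F-e^{F_k})\Delta\psi\,d\mu\qquad(\psi\in W^{4,q}).
\end{equation}
We check regularity, with no need for uniform constants. We have $|f||\Ric|+\beta\in L^1$ and $\|\ddb\psi\|_\infty\le C\|\Delta^2\psi\|_{2n}$. So (\ref{eqEL}) gives $f\in L^{2n/(2n-1)}$ by duality. Thus $R\in L^{q\sigma}$, where $\sigma=\frac{q-1}q\cdot\frac{2n}{2n-1}>1$. If $R\in L^{qs}$ with $s>1$, then $\vp\in W^{4,qs}$ and $|f||\Ric|+\beta\in L^s$. The Calder\'on--Zygmund inequality and (\ref{eqEL}) then give $\Delta f\in L^s$. So $f\in W^{2,s}$, and $R\in L^{q\sigma s}$. By iteration, $f$ and $R$ belong to $W^{2,s}$ for all finite $s$.

We may now integrate by parts in (\ref{eqEL}). Since $d\beta=f\,dR$, formula (\ref{eqL}) gives
\[
\int\langle\cD f,\cD\psi\rangle\,d\mu=\eps^{1/2}\int(e^F-e^{F_k})\Delta\bar\psi\,d\mu ,
\]
first for smooth real $\psi$ and then for all complex $\psi\in W^{2,2}$. Take $\psi=f-h$, with $h$ from Lemma \ref{lemLin}(2). By (\ref{eqStep}), $\|\cD f\|_2\le\Lambda\eps^{3/4}$, and so $\|f-h\|_2\le\Lambda\eps^{3/4}$. Since $\|f\|_{1,\mu}\le C$, Lemma \ref{lemLin}(1) gives $\|h\|_\infty\le\Lambda$.

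Note that $r$ lies between $0$ and $f$. Where $|f|\le2\|h\|_\infty$, we therefore have $|f-r|\le\Lambda\eps$. Elsewhere $|f-r|\le|f|\le2|f-h|$. Hence
\begin{equation}\label{eqrh}
\|r-h\|_2\le\Lambda\eps_k^{3/4}.
\end{equation}
If $C_*$ is large, Lemma \ref{lemLin}(3) applies by (\ref{eqStep}), and gives $D(\omega_{k+1})\le\Lambda\eps_k^{3/2}\le\eps_{k+1}^{5/4}$. This completes the induction.

Along a subsequence, the potentials converge weakly in $W^{4,q}$ to a K\"ahler potential $\vp$, and the gradients of the functions $h$ converge to some $Y\in\fh$. By (\ref{eqrh}), the limit satisfies $R-\uR=\theta_Y$. Since $\theta_Y-Y\vp$ is smooth, elliptic regularity shows that $\vp$ is smooth. Thus $\omega_\vp$ is extremal.
\end{proof}

\subsection{Replacing a metric by one of bounded scalar curvature}
\begin{prop}\label{propReg}
There are positive constants $m_0,K_0,\gamma,C$ with the following property. Let $\vp\in\cH$, $K\ge K_0$ and $0<\eps\le\frac12$, and suppose that $m(K)\le m_0$ and $D(\vp)\le\eps$. Then there is a $C^4$ K\"ahler potential $\psi$ with
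\[
|R_\psi|\le C,\qquad F_\psi\le CK,\qquad D(\psi)\le e^{CK}\eps^\gamma .
\]
\end{prop}
\begin{proof}
We write $a\approx b$ if $|a-b|\le\Lambda\eps^\gamma$, and $a\preceq b$ if $a\le b+\Lambda\eps^\gamma$, for some $\gamma=\gamma(n)>0$. For potentials bounded by $\Lambda$,
\begin{equation}\label{eqCont}
d(u,v)\approx0\quad\Longrightarrow\quad\bP(u)\approx\bP(v),\quad I(u)\approx I(v).
\end{equation}
To see this, let $w=(u+v)/3$ and $0<t<1$. The comparison principle on $\{u<(1-t)v+tw-3\Lambda t\}$ and (\ref{eqD}) give
\[
t^n\mu_w\{u<v-5\Lambda t\}\le\mu_u\{u<v-\Lambda t\}\le Ct^{-2}d(u,v)^2 .
\]
By symmetry, $\int|u-v|d\mu_w\le\Lambda(t+t^{-n-2}d(u,v)^2)$. This integral dominates the two differences in (\ref{eqCont}), and we take for $t$ a small power of $\eps$.

\smallskip
\emph{Step 1. Construction of $\psi$.} Normalize $\sup\vp=0$. By (\ref{eqUp}),
\[
\int_{\{W>s\}}(1+R_+)d\mu\le Cm(s)+\sqrt{\eps\,m(s)} .
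\]
If $m(2K)>\eps$, the right side is at most $(C+1)m(s)$ for $s\le2K$. With $m_0,K_0$ taken from Corollary \ref{corDG}, this gives $m(2K)=0$, a contradiction. So the set $G=\{W\le2K\}$ satisfies $\mu(M\setminus G)\le\eps$. On $G$ we have $F\le2K$ and $\vp\ge-2K$.

Let $V=\{\vp>-2K-2\}$. A regularized maximum of $\vp$ and a constant gives $u\in\cH$ with $u=\vp$ on $V$ and $\max(\vp,-2K-3)\le u\le0$. Put $\psi=J_Ku$.

By (\ref{eqC}), $\bE(\psi)\ge-Cd(0,\psi)$. Taking $v=0$ in (\ref{eqJ}), we find $d(0,\psi)\le CK$ and $\bE(\psi)\le CK$. Then $|\sup\psi|+\bH(\psi)\le CK$ by (\ref{eqP}). Theorem \ref{thLW} gives
\[
\inf(\psi-u)\le K(R_\psi-\uR)\le\sup(\psi-u).
\]
So $R_\psi\le C$. By (\ref{eqm}) and Corollary \ref{corDG}, applied to smooth approximations in $C^4$, $W_\psi\le CK$. Hence $F_\psi\le CK$ and $|\psi|\le CK$, and then $|R_\psi|\le C$. It remains to prove $Ca(\psi)\preceq Ca(\vp)$.

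\smallskip
\emph{Step 2. A competitor for $\psi$.} Let $u'$ solve $\mu_{u'}=1_G\,\mu/\mu(G)$, with $\int(u'-u)d\mu_0=0$. Its density is at most $\Lambda$, so $|u'|\le\Lambda$ by Ko\l odziej's estimate, which is polynomial in the density \cite[Theorem 4.1]{BEGZ}. The measures $\mu_u$ and $\mu_{u'}$ differ by at most $C\eps$ in total variation. By \cite[Lemma 1.9]{BBEGZ},
\[
\int|\nabla(u-u')|_0^2\,d\mu_0\le\Lambda\Big(\int(u-u')(d\mu_{u'}-d\mu_u)\Big)^{2^{1-n}}\approx0 .
\]
Thus $\int(u-u')^2d\nu\approx0$ for $\nu=\mu_0$, hence for $\nu=\mu_{u'}$, and hence for $\nu=\mu_u$. So $d(u,u')\approx0$. Also $\bH(u')\approx\int_GF\,d\mu$. Taking $v=u'$ in (\ref{eqJ}) and using (\ref{eqCont}), we get
\begin{equation}\label{eqS2}
\bE(\psi)-\bP(u)-\int_GF\,d\mu\ \preceq\ -K\,Ca(\psi).
\end{equation}

\smallskip
\emph{Step 3. A competitor for $\vp$.} Let $s=2K+1+\|\psi\|_\infty$, and let $\vp'$ be the largest $\omega_0$-plurisubharmonic function below $\min(\vp+s,\psi)$. Then $|\vp'-\vp|\le s$. By \cite{DR,Da2}, $\vp'$ has bounded Laplacian and
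\[
\mu_{\vp'}=1_S\,\mu+1_{S'}\,\mu_\psi,\qquad S=\{\vp'=\vp+s\},\quad S'=\{\vp'=\psi\}\setminus S .
\]
The set $S$ misses $G$, so $\mu_\psi(M\setminus S')=\mu(S)\le\eps$. Every metric satisfies $\int F_-^2d\mu\le1$. Therefore
\begin{equation}\label{eqEnt}
\bH(\vp')-\bH(\vp)=\int_{S'}F_\psi\,d\mu_\psi-\int_{M\setminus S}F\,d\mu\ \preceq\ \bH(\psi)-\int_GF\,d\mu .
\end{equation}
The entropy carried by $S$, which may be arbitrarily large, has cancelled.

Next let $t=1/(2s+2)$ and $w=t(\vp+\vp')$. The set $\{\vp<w-(1-2t)(2K+\frac12)\}$ contains $M\setminus V$ and misses $G$. So $\mu_w(M\setminus V)\le\eps$ by the comparison principle. Since $\omega_w\ge t(\omega_0+\omega_\vp+\omega_{\vp'})$, every mixed Monge--Amp\`ere measure of $0,\vp,\vp'$ has mass $\approx0$ on $M\setminus V$.

Let $\psi'=\max(\vp',-2K-2-s)$, which equals $\vp'$ on the open set $V$. The mixed measures of $0,u,\psi'$ agree with those of $0,\vp,\vp'$ on $V$, and have the same total mass. So they too have mass $\approx0$ on $M\setminus V$. Moreover $\psi'=\psi$ on $S'$, and $(\mu_\psi+\mu_{\psi'})(M\setminus S')\approx0$. Thus $d(\psi,\psi')\approx0$ by (\ref{eqD}). Together with (\ref{eqCont}), this gives
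\begin{equation}\label{eqPI}
\bP(\vp')-\bP(\vp)\approx\bP(\psi')-\bP(u)\approx\bP(\psi)-\bP(u),
\end{equation}
and the same for $I$. From (\ref{eqS2}), (\ref{eqEnt}), (\ref{eqPI}) and (\ref{eqC}), we obtain
\begin{equation}\label{eqS3}
K\,Ca(\psi)\ \preceq\ \bE(\vp)-\bE(\vp')\ \le\ \sqrt{Ca(\vp)}\,d(\vp,\vp').
\end{equation}

\smallskip
\emph{Step 4. The distance.} Let $v$ and $\tilde v$ be the initial velocities of the geodesics from $\vp$ to $\vp'$ and from $u$ to $\psi$. Both are bounded by $CK$. Since $\vp\le u$ and $\vp'\le\psi$, with $\vp=u$ on $V$, we have $v\le\tilde v$ on $V$. By (\ref{eqV}) and (\ref{eqPI}) for $I$, $\int v\,d\mu\approx\int\tilde v\,d\mu_u$. Hence $\int_V|\tilde v-v|\,d\mu\approx0$, and (\ref{eqV}) gives
\[
d(\vp,\vp')\approx d(u,\psi)=K\sqrt{Ca(\psi)} .
\]
So (\ref{eqS3}) becomes $Ca(\psi)\preceq\sqrt{Ca(\vp)Ca(\psi)}\le\frac12(Ca(\vp)+Ca(\psi))$, as required.
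\end{proof}

\subsection{Proof of Theorem \ref{thA}}
Let $m_1=m_0/2$, with $m_0$ from Proposition \ref{propReg}, and suppose that $\mu\{F>K\}\le m_1$. By (\ref{eqT}),
\[
\mu\{F\le K,\ \sup\vp-\vp>s\}\le Ce^{K-\alpha s}.
\]
Hence $m(C_1K)\le m_0$ for a large constant $C_1\ge K_0$. Suppose that $D(\vp)\le e^{-C_2K}$. Proposition \ref{propReg} gives a potential $\psi$ with $|R_\psi|\le C$, $F_\psi\le CK$ and $D(\psi)\le e^{(C-\gamma C_2)K}$. If $C_2$ is large, Proposition \ref{propEx} produces an extremal metric, contrary to the hypothesis. This proves (\ref{eqA2}).

For (\ref{eqA}) we may assume $D(\vp)\le1$. Then (\ref{eqC}) and (\ref{eqP}) give $\bH(\vp)\le C(1+d(0,\vp))$. By (\ref{eqm}), we can apply (\ref{eqA2}) with $K=C(1+d(0,\vp))$. \qed

\begin{ex}\label{exA}
Let $M$ be Atiyah's ruled surface, the quotient of $\mathbb C\times\mathbb P^1$ by the maps $(z,w)\mapsto(z+\lambda,w+\bar\lambda)$, $\lambda\in\mathbb Z[i]$. The forms
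\[
\eta_t=i\,dz\wedge d\bar z+\ddb\log(1+e^{-2t}|w-\bar z|^2)
\]
extend smoothly across $w=\infty$ and descend to $M$. In the coordinates $(z,e^{-t}w)$, over a fundamental domain, $\eta_t$ differs from the standard product metric by $O(e^{-t})$ in every $C^k$. So for $t\ge t_0$ it is K\"ahler, and $Ca(\eta_t)\le Ce^{-2t}$. Its potential $\vp_t$ relative to $\omega_0=\eta_{t_0}$ satisfies $|\vp_t|\le2t$. Thus $\kappa=0$ and
\[
Ca(\eta_t)\le\kappa^2+Ce^{-d(0,\vp_t)} .
\]
An extremal metric in this class would have constant scalar curvature. The Matsushima--Lichnerowicz theorem excludes this, because $\fh=\mathbb C\,\partial_w$ generates a unipotent group. Finally, $d(0,\vp_t)\to\infty$ by (\ref{eqA}).
\end{ex}

\section{On the quadratic remainder}
In this section $\omega_0$ is extremal, so that $\kappa^2=Ca(\omega_0)$ by \cite{C3}. We normalize $\int\vp\,d\mu_0=0$ and write
\[
\theta=R_0-\uR,\qquad\delta=\delta(\omega,\omega_0),\qquad\rho^2=\delta^2+\|R-R_0\|_{2,\mu}^2 .
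\]
The constants are the same for every choice of $\omega_0$ in the orbit $\cO$.

\subsection{The volume form controls the metric}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega$ relative to $\omega_0$, and let $\Pi=\prod_i\frac{1+\lambda_i}2$. This is the density of the volume form of $(\omega+\omega_0)/2$, so $\int(\Pi-e^{F/2})d\mu_0=\delta^2/2$. On the other hand,
\[
\Pi-e^{F/2}=\Pi\Big(1-\prod_i\frac{2\sqrt{\lambda_i}}{1+\lambda_i}\Big)\ge\Pi\,\max_i\frac{(1-\sqrt{\lambda_i})^2}{1+\lambda_i}.
\]
Therefore
\begin{equation}\label{eqH}
\int\Pi\,\min(1,|\ddb\vp|_0^2)\,d\mu_0\le C\delta^2 .
\end{equation}
Related estimates appear in \cite{CR,GSS}. We use (\ref{eqH}) in the following form: \emph{a function of the eigenvalues which is $O(\Pi)$ and vanishes to second order at $(1,\dots,1)$ has $L^1$ norm $O(\delta^2)$.}

Say that a function or tensor $f$ has \emph{size} $\eps$ if $\int\min(|f|,|f|^2)d\mu_0\le C\eps^2$. Equivalently, $f=f_1+f_2$ with $\|f_1\|_2\le C\eps$ and $\|f_2\|_1\le C\eps^2$. If $f$ and $g$ have size $\eps$ and $|g|\le C$, then $\|fg\|_1\le C\eps^2$. By (\ref{eqH}), the forms $\omega^k-\omega_0^k$ have size $\delta$. Green's operator is bounded on $L^1$ and $L^2$, so $\vp$ has size $\delta$ too.

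\subsection{The ray parallel to the extremal vector field}
Write the extremal vector field as $\nabla^{1,0}_0\theta=Y+iZ$, with $Y,Z$ real. Then $Z=-JY$ is a Killing field. Let $\sigma_\zeta=\exp(tY+sJY)$, $\zeta=t+is$, be the complex flow. Define
\[
|Z|u=\frac1\pi\int_0^\infty\frac{2u-u\circ\sigma_{is}-u\circ\sigma_{-is}}{s^2}\,ds,\qquad\cN=Y-|Z| .
\]
The operator $|Z|$ is symmetric in $L^2(\mu_0)$, and $|Z|u=|k|u$ if $Zu=iku$. The standard bounds on the first two derivatives of Green's function give, for $p=1,2$,
\[
\|\nabla u\|_p\le C\|\Delta_0u\|_p,\qquad\|(Zu)\circ\sigma_{is}-Zu\|_p\le C|s|^{1/2}\|\Delta_0u\|_p .
\]
So the numerator in the definition of $|Z|u$ has $L^p$ norm at most $C\min(1,s^{3/2})\|\Delta_0u\|_p$, and $\|\cN u\|_p\le C\|\Delta_0u\|_p$. In particular, $\cN\vp$ has size $\delta$.

The following lemma is what allows us to treat metrics which are not invariant under $Z$.

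\begin{lem}\label{lemRay}
For every $\vp\in\cH$,
\[
\rho\le\sqrt D+C\delta,\qquad\|(R-R_0)e^F-\cN\vp\|_1\le\sqrt D+C\delta^2 .
\]
\end{lem}
\begin{proof}
The potentials $\ell_t=\int_0^t\theta\circ\sigma_r\,dr$ of $\sigma_t^*\omega_0$ satisfy $d(0,\ell_t)\le\kappa t$, $\bE(\ell_t)=-\kappa^2t$ and $I(\ell_t)=I(0)$. Let $\phi_t$, $0\le t\le T$, be the geodesic from $\vp$ to $\ell_T+\min\vp$. Let $v$ be a weak limit point of $\dot\phi_0$ as $T\to\infty$. By Lemma \ref{lemPy} and (\ref{eqV}),
\begin{equation}\label{eqv}
\|R-\uR-v\|_{2,\mu}\le\sqrt D,\qquad|v|\le\|\theta\|_\infty,\qquad\int v\,d\mu=0 .
\end{equation}

On $\mathbb C\times M$, the form $\omega_0+\ddb\ell_{\re\zeta}$ is the pull-back of $\omega_0$ by $(\zeta,x)\mapsto\sigma_\zeta x$. So it vanishes on each curve $\zeta\mapsto(\zeta,\sigma_{-\zeta}x)$. It follows that $(\phi_t-\ell_t)(\sigma_{-\zeta}x)$ is a bounded subharmonic function on the strip $0<t<T$. Its boundary values are $\vp(\sigma_{-is}x)$ and $\min\vp$. It therefore lies below the Poisson extension of $\vp(\sigma_{-is}x)$ to the half plane $t>0$. Comparing the $t$ derivatives at $\zeta=0$, we find $\dot\phi_0-\theta-Y\vp\le-|Z|\vp$. Hence
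\[
v\le\theta+\cN\vp .
\]

Let $b$ be the truncation of $\cN\vp$ at the levels $\pm(2\|\theta\|_\infty+1)$. Then $v\le\theta+b$, the function $b$ is bounded of size $\delta$, and $\|b-\cN\vp\|_1+\|b(e^F-1)\|_1\le C\delta^2$. By (\ref{eqH}), $\|e^F-1-\Delta_0\vp\|_1\le C\delta^2$. Therefore
\[
\int|\theta+b-v|\,d\mu=\int(\theta+b)e^Fd\mu_0=\int(\theta\Delta_0\vp+Y\vp-|Z|\vp)\,d\mu_0+O(\delta^2).
\]
The last integral vanishes. So $\|\theta+b-v\|_{1,\mu}\le C\delta^2$, and $\|\theta+b-v\|_{2,\mu}\le C\delta$ by boundedness. Also $\|b\|_{2,\mu}\le C\delta$. Both claims now follow from (\ref{eqv}).
\end{proof}

\subsection{Linearization of the scalar curvature}
\begin{lem}\label{lemLinR}
For every $\vp\in\cH$ and every smooth function $\xi$,
\begin{equation}\label{eqLinR}
\Big|\int\xi(R-R_0)\,d\mu+\int\xi P_0\vp\,d\mu_0\Big|\le C\rho^2\|\xi\|_{C^2}.
\end{equation}
Moreover, along any sequence with $0<\rho\to0$, the functions $(e^{F/2}-1)/\rho$ are precompact in $L^2(\mu_0)$.
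\end{lem}
\begin{proof}
By (\ref{eqF}) and (\ref{eqH}),
\begin{equation}\label{eqHF}
e^F\Delta F=-e^F(R-R_0)-\langle\Ric_0,\ddb\vp\rangle_0+O_{L^1}(\delta^2).
\end{equation}
Writing $e^F=e^{F/2}+e^{F/2}(e^{F/2}-1)$, we see that $e^F(R-R_0)$ has size $\rho$. So $e^F\Delta F$ has size $\rho$. The truncation of $F$ at $\pm2$ is bounded of size $\delta$. Multiplying the two and integrating by parts gives
\begin{equation}\label{eqGrad}
\int_{\{|F|<2\}}|\nabla F|^2d\mu\le C\rho^2 .
\end{equation}
Let $\chi$ be smooth and nondecreasing, with $\chi(t)=t$ on $[-1,1]$ and $\chi'$ supported in $(-2,2)$. Put $f=\chi(F)$. Since $\chi'(F)-1$ is bounded of size $\delta$, (\ref{eqGrad}) gives $\|e^F\Delta f-e^F\Delta F\|_1\le C\rho^2$. Up to errors $O(\rho^2\|\xi\|_{C^2})$, we thus have
\[
\int\xi\Delta F\,d\mu=\int f\Delta\xi\,d\mu=\int\Delta_0\vp\,\Delta_0\xi\,d\mu_0,
\]
where the last step uses (\ref{eqH}). With (\ref{eqHF}), this proves (\ref{eqLinR}).

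Next, $|\nabla f|_0^2\le|\nabla f|^2\tr_0\omega$ and $\int\tr_0\omega\,d\mu_0=n$. Also $\int f^2(1+\tr_0\omega)d\mu_0\le C\delta^2$ by (\ref{eqH}). So (\ref{eqGrad}) and the Cauchy--Schwarz inequality give
\[
\|f\|_{W^{1,1}}\le C\rho,\qquad\|f^2\|_{W^{1,1}}\le C\rho^2 .
\]
By the Sobolev inequality, $\|f\|_{2+2\gamma}\le C\rho$, where now $\gamma=1/(2n-1)$. Hence $f/\rho$ is precompact in $L^2$, and $\mu_0\{|F|\ge1\}\le C\rho^{2+2\gamma}$.

It remains to control the set where $F$ is large. Let $s=\frac\gamma2\log(1/\rho)$. Since $\sup\vp\le C$, for small $\rho$ we have $\{W>s\}\subset\{F>1\}\cup\{|\vp|>1\}$. So $m(s)\le C\delta^2$, and $\int_{\{W>s\}}(1+R_+)d\mu\le C\rho^2$. Lemma \ref{lemTail}, with $r=s$ and $N=1+6/\gamma$, gives $m(2s)\le C\rho^3+C\rho^{2+2/n}$. Therefore
\[
\mu\{F\ge1\}\le e^{2s}\mu_0\{F\ge1\}+m(2s)\le C\rho^{2+\gamma}.
\]
On $\{|F|<1\}$ we have $|2(e^{F/2}-1)-f|\le C|f|^{1+\gamma}$. Altogether $\|2(e^{F/2}-1)-f\|_2^2\le C\rho^{2+\gamma}$, which proves the precompactness.
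\end{proof}

\begin{prop}\label{propLoc}
There are $\delta_0,c>0$ such that $\delta(\omega,\cO)\le\delta_0$ implies $D(\omega)\ge c\,\delta(\omega,\cO)^2$.
\end{prop}
\begin{proof}
Suppose not. After applying automorphisms, we find metrics $\omega_j$ with
\[
0<\delta_j=\delta(\omega_j,\omega_0)\le2\delta(\omega_j,\cO)\to0,\qquad D(\omega_j)=o(\delta_j^2).
\]
By Lemma \ref{lemRay}, $\rho_j\le C\delta_j$. By Lemma \ref{lemLinR}, a subsequence of $2(e^{F_j/2}-1)/\delta_j$ converges in $L^2$. By (\ref{eqH}), $\Delta_0\vp_j/\delta_j$ has the same limit in $L^1$. So $\vp_j/\delta_j$ converges in $L^1$ to a real function $u\in W^{2,2}$, and
\begin{equation}\label{eqLim}
\|2(e^{F_j/2}-1)-\delta_j\Delta_0u\|_2=o(\delta_j).
\end{equation}
The two lemmas also give $\int\xi(P_0+Y-|Z|)\vp_j\,d\mu_0=o(\delta_j)$ for every smooth $\xi$.

By (\ref{eqL}), $L_0=P_0+Y-iZ$ and $\bar L_0=P_0+Y+iZ$. The operator $P_0+Y$ is elliptic and self-adjoint, and commutes with $Z$. So $L^2$ is the orthogonal sum of joint eigenspaces, on which $P_0+Y=a$ and $Z=ik$. We have just shown that $u$ is orthogonal to those with $a\ne|k|$. The others lie in $\ker L_0$ or in $\ker\bar L_0$. Since $u$ is real, it is the real part of a holomorphy potential $h$.

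Let $g_t$ be the flow of $\re\nabla_0^{1,0}h$. Then $g_t^*\omega_0=\omega_0+t\,\ddb u+O(t^2)$. By (\ref{eqLim}), $\delta(\omega_j,g_{\delta_j}^*\omega_0)=o(\delta_j)$. This contradicts $\delta_j\le2\delta(\omega_j,\cO)$.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}
By Proposition \ref{propLoc}, the continuous function $\delta(\cdot,\cO)$ does not take the value $\delta_0$ on the set $\{D<c\delta_0^2\}$. This set contains $\omega_0$, and it is connected by Theorem \ref{thLW}. So $\delta(\cdot,\cO)<\delta_0$ on all of it, and the proposition applies there. Outside this set we use $\delta^2\le2$. Hence
\begin{equation}\label{eqGlob}
\delta(\omega,\cO)^2\le C\,D(\omega)\qquad\text{for all }\omega .
\end{equation}
Applying the first inequality of Lemma \ref{lemRay} at the points of $\cO$, we obtain $\mathcal R(\omega)\le CD(\omega)$.

For the opposite inequality, (\ref{eqLinR}) and (\ref{eqH}) give
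\begin{align*}
D(\omega)&=\int(R-R_0)^2d\mu+2\int\theta(R-R_0)\,d\mu+\int\theta^2(e^F-1)\,d\mu_0\\
&=\int(\theta^2\Delta_0\vp-2\theta P_0\vp)\,d\mu_0+O(\rho^2).
\end{align*}
The last integral is the first variation of $Ca$ at $\omega_0$, which is zero. Taking the infimum over $\omega_0\in\cO$ completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{corC}]
The first part follows from (\ref{eqGlob}), because $\omega^k-\omega_0^k$ has size $\delta$. (If $\eps_j=0$, then $\omega_j\in\cO$.) For the second part, apply (\ref{eqA2}) with $K_j=\frac1{2C}\log(1/\eps_j)$, and take $E_j=\{F_j>K_j\}$.
\end{proof}

\begin{ex}\label{exB}
Let $(M,\omega_0)$ be a flat torus with $n\ge3$, so that $\cO=\{\omega_0\}$. We insert a long neck into a small ball by Calabi's ansatz. Take $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac13,\frac23]$. For $0<a<1$, define $f(t)$ by
\[
f''=f'(1-a\chi(f')),\qquad f=e^t\ \text{ for }t\ge0 .
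\]
Then $\ddb f(\log|z|^2)$ is a smooth K\"ahler metric on $\mathbb C^n$. In terms of $x=f'$, its scalar curvature is $ax^{1-n}(x^n\chi)''$, which is bounded independently of $a$. For small $r$, the potential $\vp=r^2f(\log|z/r|^2)-|z|^2$ is supported in a ball of radius $r$ in $M$, and $Ca(\vp)\le Cr^{2n-4}$.

Fix $r$ and let $a\to1$. Since $f=1-\int_x^1(1-a\chi)^{-1}$, we have $\vp\to-\infty$ on $\{x<\frac13\}$. The $\mu_\vp$-measure of this set is positive and independent of $a$. By (\ref{eqD}), $\inf_{c\in\mathbb R}d(0,\vp+c)\to\infty$. So there are minimizing sequences whose geodesic distance to $\cO$ tends to infinity.
\end{ex}

\begin{thebibliography}{99}\small
\bibitem{BB} R. Berman and B. Berndtsson, Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics, J. Amer. Math. Soc. 30 (2017).
\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties, J. Reine Angew. Math. 751 (2019).
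\bibitem{BDL1} R. Berman, T. Darvas and C. H. Lu, Convexity of the extended K-energy and the large time behavior of the weak Calabi flow, Geom. Topol. 21 (2017).
\bibitem{BDL2} R. Berman, T. Darvas and C. H. Lu, Regularity of weak minimizers of the K-energy and applications to properness and K-stability, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991).
\bibitem{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, Monge--Amp\`ere equations in big cohomology classes, Acta Math. 205 (2010).
\bibitem{Cal} E. Calabi, Extremal K\"ahler metrics II, in Differential Geometry and Complex Analysis, Springer, 1985.
\bibitem{C1} X. X. Chen, The space of K\"ahler metrics, J. Differential Geom. 56 (2000).
\bibitem{C3} X. X. Chen, Space of K\"ahler metrics III---On the lower bound of the Calabi energy and geodesic distance, arXiv:math/0606228; Invent. Math. 175 (2009).
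\bibitem{CC} X. X. Chen and J. Cheng, On the constant scalar curvature K\"ahler metrics (I): a priori estimates, J. Amer. Math. Soc. 34 (2021).
\bibitem{CR} B. Clarke and Y. A. Rubinstein, Ricci flow and the metric completion of the space of K\"ahler metrics, Amer. J. Math. 135 (2013).
\bibitem{Da1} T. Darvas, The Mabuchi geometry of finite energy classes, Adv. Math. 285 (2015).
\bibitem{Da2} T. Darvas, The Mabuchi completion of the space of K\"ahler potentials, Amer. J. Math. 139 (2017).
\bibitem{DR} T. Darvas and Y. A. Rubinstein, Kiselman's principle, the Dirichlet problem for the Monge--Amp\`ere equation, and rooftop obstacle problems, J. Math. Soc. Japan 68 (2016).
\bibitem{Do} S. K. Donaldson, Lower bounds on the Calabi functional, J. Differential Geom. 70 (2005).
\bibitem{FM} A. Futaki and T. Mabuchi, Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes, Math. Ann. 301 (1995).
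\bibitem{GPT} B. Guo, D. H. Phong and F. Tong, On $L^\infty$ estimates for complex Monge--Amp\`ere equations, Ann. of Math. 198 (2023).
\bibitem{GSS} B. Guo, J. Song and J. Sturm, Geometric stability for complex Monge--Amp\`ere equations, arXiv:2609.28978.
\bibitem{Hi} T. Hisamoto, Lower bound of the Calabi functional and non-Archimedean K-energy, arXiv:2611.11938.
\bibitem{LW} H. Li and B. Wang, Calabi-energy sublevels, K-stability and Calabi flow, arXiv:2611.14189.
\bibitem{LS} Z. Lu and R. Seyyedali, Remarks on a result of Chen--Cheng, preprint.
\bibitem{PS} D. H. Phong and J. Sturm, On stability and the convergence of the K\"ahler--Ricci flow, J. Differential Geom. 72 (2006).
\bibitem{Ti} G. Tian, On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$, Invent. Math. 89 (1987).
\bibitem{Wa} Y. Wang, On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations, Math. Res. Lett. 19 (2012).
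\bibitem{Xi} M. Xia, On sharp lower bounds for Calabi type functionals and destabilizing properties of gradient flows, Anal. PDE 14 (2021).
\bibitem{Zh} K. Zhang, The optimal destabilizing ray of K-energy, arXiv:2612.02007.
\end{thebibliography}
\end{document}
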